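\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The antipodal bilinear spherical maximal function]{The sharp $L^p$ range for the bilinear maximal function defined with antipodal spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be the normalised surface measure on $\mathbb S^{d-1}$, $d\geq2$. For functions $f,g$ on $\R^d$ put
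$$\cM(f,g)(x)=\sup_{t>0}\Big|\int_{\mathbb S^{d-1}}f(x+ty)g(x-ty)\,d\sigma(y)\Big|.$$
We prove that $\cM$ maps $L^p\times L^q$ into $L^r$, $\frac1r=\frac1p+\frac1q$, whenever
$$\frac dp+\frac1q<d-1,\qquad \frac1p+\frac dq<d-1,\qquad \frac1p+\frac1q<1,$$
and that it is unbounded if one of these inequalities is reversed. For $d=2$ the boundary is excluded as well. This settles a problem left open by Bhojak, Choudhary, Shrivastava and Shuin.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}
Let $d\geq 2$ and let $\sigma$ be the normalised surface measure on $\mathbb S^{d-1}$. For continuous functions $f,g$ on $\R^d$ define
$$\cA_t(f,g)(x)=\int_{\mathbb S^{d-1}}f(x+ty)g(x-ty)\,d\sigma(y),\qquad \cM(f,g)=\sup_{t>0}|\cA_t(f,g)|.$$
We ask for which $1\leq p,q\leq\infty$ and $0<r\leq\infty$ one has
\begin{equation}\label{bdd}
\|\cM(f,g)\|_r\lesssim\|f\|_p\|g\|_q.
\end{equation}
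Dilation invariance forces $\frac1r=\frac1p+\frac1q$, and this relation is assumed throughout. If \eqref{bdd} holds, $\cM$ is said to be of \emph{strong type} at the point $(\frac1p,\frac1q)$. It is of \emph{restricted weak type} there if \eqref{bdd} holds for characteristic functions, with $L^{r,\infty}$ in place of $L^r$. Since the averages are positive, \eqref{bdd} extends from continuous to Borel functions by monotone approximation.

We write $a\lesssim b$ for $a\leq Cb$, where $C$ may depend on $d$, on the exponents and on a small parameter $\ep$. Dyadic cubes are half-open, and $cQ$ is the concentric dilate of a cube $Q$.

Multilinear averages over spheres were introduced by Oberlin \cite{Ob} for functions on the line. Their $L^p$ bounds were developed by Bak and Shim \cite{BS} and by Shrivastava and Shuin \cite{SS}. The maximal function of the bilinear averages over $\mathbb S^{2d-1}$ is now well understood \cite{JL,CZ,DR}, because a slicing of that sphere separates the two functions. No such separation is available for $\cA_t$, where the point at which $f$ is evaluated determines the point at which $g$ is evaluated. The operator $\cM$ is the spherical counterpart of Lacey's bilinear maximal function \cite{La}. It is also the collinear member of the family of maximal averages over triangles. For nondegenerate triangles see \cite{PS,CLM,IPP}, and for a single radius in the plane see \cite{GIKL}.

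Taking $g=1$ gives the spherical maximal function
$$\cS f(x)=\sup_{t>0}\Big|\int_{\mathbb S^{d-1}} f(x+ty)\,d\sigma(y)\Big|.$$

\begin{theorem}[\cite{St,Bo}]\label{SB}
The operator $\cS$ is bounded on $L^p(\R^d)$ if and only if $p>\frac d{d-1}$.
\end{theorem}

By H\"older's inequality on the sphere, \eqref{bdd} therefore holds for $r>\frac d{d-1}$. Bhojak, Choudhary, Shrivastava and Shuin studied the planar problem and proved the following.

\begin{theorem}[\cite{BCSS}]\label{BCSS}
Let $d=2$ and $1<p,q\leq\infty$.
\begin{enumerate}
\item If $p\leq2$ or $q\leq 2$, then $\cM$ is not of restricted weak type at $(\frac1p,\frac1q)$.
\item If $p,q>2$, then the operator $\cA_{|x|}(f,g)(x)$, in which the radius is frozen at $t=|x|$, maps $L^p\times L^q$ into $L^r$.
\end{enumerate}
\end{theorem}

They left open the range $p,q>2$, $1<r\leq2$ for $\cM$ itself, and they also discussed necessary conditions in higher dimensions. To our knowledge no estimate with $r\leq\frac d{d-1}$ was known in any dimension. One obstacle is the parallelogram law, which gives
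$$|\cA_t(e^{is|\cdot|^2}f,e^{is|\cdot|^2}g)|=|\cA_t(f,g)|,\qquad s\in\R.$$
Thus $\cM$ gains nothing from high frequencies, and the usual proofs of Theorem \ref{SB} have no direct bilinear version.

We determine the range of \eqref{bdd} completely for $d=2$, and up to its boundary for $d\geq3$. The planar answer is strictly smaller than the range suggested by Theorem \ref{BCSS}(2). In the plane our main observation is that, along a normal line, heavy tangency of the circles on one side improves the $L^2$ estimate on the opposite side. For $d\geq3$ we combine a count of the points that lie on many spheres with a bilinear estimate for the Schr\"odinger equation.

Several ingredients are borrowed. The splitting of an incidence count into low and high frequencies is in the spirit of Guth, Solomon and Wang \cite{GSW}, and the angular decomposition is that of Seeger, Sogge and Stein \cite{SSS}. Besicovitch sets were used for endpoint counterexamples in \cite{STW,BCSS}. The link between spheres and products of Schr\"odinger solutions is familiar from the theory of Strichartz estimates, and pigeonholing over rapidly separated scales is a device of Bourgain.

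We use three known results. For dyadic $\lambda\geq1$ let $P_{\leq\lambda}$ be the multiplier $\varphi(\xi/\lambda)$, where $\varphi$ is smooth and radial, equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. Put $P_1=P_{\leq1}$ and $P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2}$ for $\lambda\geq 2$. Let $\cS_0$ be defined like $\cS$, with $1\leq t\leq2$.

\begin{lemma}[\cite{St,Bo,MSS}]\label{linear}
There is $c>0$ such that
$$\|\cS_0P_\lambda h\|_2\lesssim\lambda^{-\frac{d-2}2}\|h\|_2,\qquad \|\cS_0P_\lambda h\|_4\lesssim\lambda^{-c}\|h\|_4.$$
\end{lemma}

The next lemma is the case of two paraboloids in Candy's bilinear restriction theorem \cite[Theorem 1.2]{Ca}, which builds on work of Tao \cite{Ta} and of Lee and Vargas \cite{LV}. It is needed only for $d\geq3$. Write
$$\mathcal Ef(\xi,s)=\int_{\R^d}e^{-2\pi ia\cdot\xi+\pi is|a|^2}f(a)\,da.$$

\begin{lemma}[\cite{Ca}]\label{candy}
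Let $d\geq3$ and $1<u\leq2$. Suppose that $f,g$ are supported in cubes of sufficiently small side $\rho$, whose centres are at distance between $1$ and $5$. Then
$$\|\mathcal Ef\,\mathcal Eg\|_{L^u_s(\R;L^2_\xi(\R^d))}\leq C_{d,u}\,\rho^{\frac{d+1}2-\frac2u}\|f\|_2\|g\|_2.$$
\end{lemma}

\begin{lemma}[\cite{GK}]\label{interp}
A bilinear operator of restricted weak type at three non-collinear points $(\frac1p,\frac1q)\in(0,1)^2$, always with $\frac1r=\frac1p+\frac1q$, is of strong type in the interior of the triangle they span.
\end{lemma}

Lemma \ref{interp} applies to $\cM$ after linearising the supremum. Finally, $\psi$ denotes a strictly positive Schwartz function on $\R^n$ whose Fourier transform is supported in the unit ball, and $\psi_\rho=\rho^{-n}\psi(\cdot/\rho)$.

Section \ref{main} contains the statements and Section \ref{proof:nec} the counterexamples. Section \ref{reduction} reduces the positive results to one estimate at a single scale. That estimate is proved in Section \ref{proof:two} for $d=2$ and in Section \ref{proof:all} for $d\geq3$.

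\section{Main results}\label{main}
\subsection{Necessary part}
\begin{theorem}[Necessary conditions]\label{thm:nec}
If $\cM$ is of strong type at $(\frac1p,\frac1q)$, then
\begin{enumerate}[i)]
\item $\frac dp+\frac1q\leq d-1$,
\item $\frac1p+\frac dq\leq d-1$,
\item $\frac1p+\frac1q\leq1$.
\end{enumerate}
If $d=2$, the inequalities in {\rm i)} and {\rm ii)} are strict.
\end{theorem}

\subsection*{The region $\mathcal R$ and its endpoints}
Let $\mathcal R$ be the set of points of $[0,1]^2$ that satisfy i)--iii). It is a convex polygon, symmetric about the diagonal, with the following vertices.
\begin{itemize}
\item The points $O=(0,0)$, $L=(\frac{d-1}d,0)$ and $L'=(0,\frac{d-1}d)$, which come from the linear theory.
\item For $d=2$, the point $V=(\frac13,\frac13)$, where $r=\frac32$. Condition iii) is then redundant.
\item For $d\geq3$, the point $V=(\frac{d-2}{d-1},\frac1{d-1})$ and its reflection $V'$, where $r=1$. The two coincide when $d=3$.
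\end{itemize}

\subsection{Sufficient part}
\begin{theorem}[The case $d=2$]\label{thm:two}
In the plane, $\cM$ is of strong type at $(\frac1p,\frac1q)$ if and only if
$$\frac2p+\frac1q<1\qquad\text{and}\qquad\frac1p+\frac2q<1.$$
\end{theorem}

\begin{theorem}[The case $d\geq3$]\label{thm:all}
Let $d\geq3$. Then $\cM$ is of strong type at $(\frac1p,\frac1q)$ whenever
$$\frac dp+\frac1q<d-1,\qquad\frac1p+\frac dq<d-1,\qquad\frac1p+\frac1q<1.$$
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item For $p=q$, H\"older's inequality gives the range $p>\frac{2d}{d-1}$. The theorems give $p>3$ for $d=2$ and $p>2$ for $d\geq3$, and neither threshold can be lowered.
\item By density, $\cA_t(f,g)\to fg$ almost everywhere as $t\to0$ for Borel functions $f\in L^p_{\rm loc}$ and $g\in L^q_{\rm loc}$, with $p,q$ as in the theorems.
\item For $d\geq3$ we do not decide the points of $\mathcal R$ with $p,q<\infty$ at which one of i)--iii) is an equality.
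\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:nec}}\label{proof:nec}
Let $\rho>0$ be small. First take
$$A=\{|a|\leq3\rho\},\qquad B=\{b:\ 1\leq|b|\leq5,\ \dist(|b|,\rho\Z)\leq\rho^2\}.$$
For $1\leq|x|\leq2$ choose $t\in[|x|,|x|+\rho]$ with $|x|+t\in\rho\Z$. We have
$$|x-ty|^2=(|x|+t)^2-t|x|\,\big|y+\tfrac x{|x|}\big|^2.$$
So if $|y+x/|x||\leq c\rho$ with $c$ small, then $x+ty\in A$ and $x-ty\in B$. Hence $\cM(\one_A,\one_B)(x)\gtrsim\rho^{d-1}$. Since $|A|\approx\rho^d$ and $|B|\approx\rho$, this gives i). Condition ii) follows by symmetry.

Next take $A=B=\{a:||a|^2-1|\leq\rho\}$. For $\frac14\leq|x|\leq\frac12$ choose $t=\sqrt{1-|x|^2}$, so that $|x\pm ty|^2=1\pm2t\,x\cdot y$. Both points lie in $A$ when $|x\cdot y|\leq\rho/2$. Hence $\cM(\one_A,\one_B)(x)\gtrsim\rho$, which gives iii).

Finally let $d=2$ and $\frac2p+\frac1q=1$. The case $q=\infty$ is excluded by Theorem \ref{SB}, so let $q<\infty$. By Besicovitch's construction (see \cite[Chapter 7]{Fa}) there are a compact null set $\mathcal B\subset\R^2$ and a bounded function $k$ such that $(z,2uz+k(u))\in\mathcal B$ for $0\leq u\leq1$ and $|z|\leq2$. The compact set $\mathcal B'=\{(z,w-z^2):(z,w)\in\mathcal B\}$ is also null.

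Cover the annulus $1\leq|x|\leq2$ by $O(\rho^{-2})$ squares
$$\{x=t_0e+\rho(ue^\perp+ve):\ 0\leq u,v\leq1\},\qquad |e|=1,\quad t_0\approx 1.$$
For $x$ in such a square define $t=t_0+O(\rho)$ by
$$x\cdot e+t=2t_0+\frac{\rho^2}{2t_0}\,(k(u)+u^2).$$
For $|s|\leq1$ let $\omega=\cos(\rho s/t_0)\,e+\sin(\rho s/t_0)\,e^\perp$ and $z=u+s$. Then $x-t\omega=O(\rho)$, and Taylor's formula gives
$$x+t\omega=\rho\big(z+O(\rho)\big)e^\perp+\Big(2t_0+\frac{\rho^2}{2t_0}\big(2uz+k(u)-z^2+O(\rho)\big)\Big)e.$$
Thus all these points $x+t\omega$ lie in an affine image, with determinant $\approx\rho^3$, of the $O(\rho)$-neighbourhood of $\mathcal B'$. This image has measure $o(\rho^3)$ as $\rho\to0$, uniformly in the square.

Let $B$ be the union of the images and let $A=\{|a|\leq C\rho\}$. Then $\cM(\one_A,\one_B)\gtrsim\rho$ on the annulus, whereas $|A|^{1/p}|B|^{1/q}=o(\rho)$. So even restricted weak type fails. The line $\frac1p+\frac2q=1$ is symmetric. \qed

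\section{Reduction to a single scale}\label{reduction}
From now on $(\frac1p,\frac1q)=V$. Note that $r\geq1$ and $\frac d{d-1}<p,q<\infty$. Call a set \emph{$\delta$-adapted} if it is a finite union of dyadic cubes of side $\delta$. Sections \ref{proof:two} and \ref{proof:all} prove that, for every $\ep>0$,
\begin{equation}\label{key}
\int_X\cA_{t(x)}(\one_A,\one_B)(x)\,dx\lesssim\delta^{-\ep}|A|^{\frac1p}|B|^{\frac1q}|X|^{1-\frac1r}.
\end{equation}
Here $\delta\leq1$ is dyadic, $X$ is a measurable subset of a dyadic unit cube $Q_0$, the function $t:X\to[1,2]$ is measurable, and $A,B\subset5Q_0$ are $\delta$-adapted. The estimate is trivial when $\delta\gtrsim1$.

\begin{proposition}\label{prop}
If \eqref{key} holds, then $\cM$ is of strong type at every point at which {\rm i)--iii)} are strict.
\end{proposition}

\begin{proof}
Put $\beta=r/p\in(0,1)$. Let $I$ be a large integer and $\ep=2/I$. We show that
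\begin{equation}\label{rwt}
|\{\cM(\one_A,\one_B)>\Lambda\}|\lesssim\Lambda^{-r-3\ep}|A|^\beta|B|^{1-\beta},\qquad0<\Lambda<1.
\end{equation}
Since $\cM(\one_A,\one_B)\leq1$, this is restricted weak type at $\frac r{r+3\ep}V$. The set of restricted weak type points is convex and symmetric. By Theorem \ref{SB}, $\cM$ is of strong type on the segments $OL$ and $OL'$, apart from $L$ and $L'$. So \eqref{rwt} gives restricted weak type in the interior of $\mathcal R$, and Lemma \ref{interp} completes the proof.

By outer regularity and monotone convergence we may assume that $A$ and $B$ are finite unions of dyadic cubes. The $L^4$ bound for $\cS$ shows that the left side of \eqref{rwt} is $\lesssim\Lambda^{-4}\min(|A|,|B|)$. Fix $N_0$ with $N_0\min(\beta,1-\beta)\geq4$. We may then assume that $\Lambda$ is small in terms of $\ep$ and that
\begin{equation}\label{balanced}
\Lambda^{N_0}\max(|A|,|B|)\leq\min(|A|,|B|).
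\end{equation}

Let $\cM_k=\sup_{2^{-k}\leq t\leq2^{1-k}}|\cA_t|$. Apply \eqref{key} with $X$ a level set, sum over unit cubes with H\"older's inequality, and rescale. This gives, for every $\ep'>0$,
\begin{equation}\label{onescale}
|\{\cM_k(\one_E,\one_F)>s\}|\lesssim_{\ep'}\delta^{-\ep'}s^{-r}|E|^\beta|F|^{1-\beta}
\end{equation}
whenever $E,F$ are $2^{-k}\delta$-adapted. Also, if $l\geq0$ and $h$ has mean zero on every dyadic cube of side $2^{-l}$, then $\|P_{\leq\lambda}h\|_4\lesssim\lambda2^{-l}\|h\|_4$. Taking $\lambda\approx2^{l/2}$ and using Lemma \ref{linear} for the higher frequencies, we get, with a new $c>0$,
\begin{equation}\label{meanzero}
\|\cS_0h\|_4\lesssim2^{-cl}\|h\|_4.
\end{equation}

\smallskip\noindent\textbf{Step 1: a range of scales on which both densities are stable.}
Let $\eta=\Lambda^\ep$. For $1\leq i\leq I$ let $A_i$ be the union of the maximal dyadic cubes in which $A$ has density greater than $\eta^i$. Then $A\subset A_i$ and $|A_i|\leq\eta^{-i}|A|$. For $a\in A$ let $2^{-k_i(a)}$ be the side of the cube of $A_i$ containing $a$. Put $k_0=\infty$ and $k_{I+1}=-\infty$, so that $k_i(a)$ is nonincreasing in $i$. Define $B_i$ and $k_i(b)$, $b\in B$, in the same way.

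Let $m_0=\lceil\log_2(1/\Lambda)\rceil$ and $m_j=C_1^jm_0$, where $C_1\geq2$ is an integer with $4cC_1\geq N_0+d+4$. Put
$$A^k_{i,j}=\{a\in A:\ k_i(a)\leq k+m_j,\ k_{i-1}(a)>k+m_{j+1}\},$$
and define $B^k_{i,j}$ likewise. Given $k,a,b$, one of the $2I+1$ intervals $(k+m_j,k+m_{j+1}]$, $0\leq j\leq2I$, contains none of the $2I$ numbers $k_i(a),k_i(b)$, $1\leq i\leq I$. Therefore
$$\cM(\one_A,\one_B)\leq\sum_{j=0}^{2I}\sum_{i,i'=1}^{I+1}\ \sup_k\cM_k(\one_{A^k_{i,j}},\one_{B^k_{i',j}}).$$
It suffices to estimate the set where one term exceeds $c_\ep\Lambda$. Fix $j,i,i'$ and assume $i\geq i'$. In the other case the roles of $A$ and $B$ in Step 2 are exchanged. Put $\alpha=\eta^{i-1}$ and $\delta=2^{-m_j}$.

Let $A_*^k$ be the union of the cubes of $A_i$ of side at least $2^{-k}\delta$. Let $B^k_*$ be the corresponding union for $B_{i'}$, and let $\widetilde B^k$ be the union of the sevenfold dilates of its cubes. For the index $I+1$ these sets are taken to be $\R^d$. Then $B^k_{i',j}\subset B^k_*$. Moreover $A^k_{i,j}=A\cap U_k$, where $U_k\subset A^k_*$ is a union of dyadic cubes of side $2^{-k-m_{j+1}}$, in each of which $A$ has density at most $\alpha$.

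\smallskip\noindent\textbf{Step 2: removal of the fine structure.}
Let $\mathbb E_l$ denote averaging over the dyadic cubes of side $2^{-l}$, and let $D_l=\mathbb E_{l+1}-\mathbb E_l$. Consider first $k=0$. For a dyadic cube $R$ of side $\delta$, let $w_R$ be the characteristic function of the union of the dyadic cubes $Q$ of side $\delta$ for which $2x-a\in B^0_*$ for some $x\in R$, $a\in Q$. Then
$$\one_{B^0_*}(2x-a)\leq w_R(a)\leq\one_{\widetilde B^0}(2x-a),\qquad x\in R,\ a\in\R^d.$$
Expand $\one_A=\mathbb E_{m_{j+1}}\one_A+\sum_{l\geq m_{j+1}}D_l\one_A$, and note that $\one_{U_0}\mathbb E_{m_{j+1}}\one_A\leq\alpha\one_{A^0_*}$. For $x\in R$ we obtain
$$\cM_0(\one_{A^0_{i,j}},\one_{B^0_{i',j}})(x)\leq\alpha\cM_0(\one_{A^0_*},\one_{\widetilde B^0})(x)+\sum_{l\geq m_{j+1}}\cS_0(w_R\one_{U_0}D_l\one_A)(x).$$
The function $w_R\one_{U_0}D_l\one_A$ has mean zero on the dyadic cubes of side $2^{-l}$. Only its values on $O(1)$ unit cubes matter for $x\in R$, and each unit cube is relevant for $O(\delta^{-d})$ cubes $R$. So \eqref{meanzero} applies, and after rescaling we have for every $k$
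\begin{gather*}
\cM_k(\one_{A^k_{i,j}},\one_{B^k_{i',j}})\leq\alpha\cM_k(\one_{A^k_*},\one_{\widetilde B^k})+G_k,\\
\|G_k\|_4\lesssim\delta^{-d/4}\sum_{l\geq m_{j+1}}2^{-cl}\|D_{k+l}\one_A\|_4.
\end{gather*}
Since $\sum_k\|D_k\one_A\|_4^4\leq\sum_k\|D_k\one_A\|_2^2\leq|A|$, Minkowski's inequality gives
$$\sum_k\|G_k\|_4^4\lesssim\delta^{4cC_1-d}|A|\leq\Lambda^{N_0+4}|A|.$$
By \eqref{balanced}, the set where $\sup_kG_k\gtrsim\Lambda$ has measure $\lesssim|A|^\beta|B|^{1-\beta}$.

\smallskip\noindent\textbf{Step 3: the main term.}
If $i=I+1$, the main term is at most $\alpha=\Lambda^2$ and can be ignored. Let $i'\leq i\leq I$. Let $A^\sharp$ and $B^\sharp$ be the unions of the ninefold dilates of the cubes of $A_i$ and $B_{i'}$. Let $E_k\subset A^k_*$ and $F_k\subset\widetilde B^k$ be the parts that come from cubes of side at most $2^{-k}$.

If $t\leq2^{1-k}$ and $x+ty\in A^k_*\setminus E_k$, then $x\in A^\sharp$. The analogous statement holds for $B$. Hence
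$$\sup_k\cM_k(\one_{A^k_*},\one_{\widetilde B^k})\leq\one_{A^\sharp}\,\cS\one_{B^\sharp}+\one_{B^\sharp}\,\cS\one_{A^\sharp}+\sup_k\cM_k(\one_{E_k},\one_{F_k}).$$
By Theorem \ref{SB}, the first two terms have $L^r$ norm $\lesssim|A_i|^{1/p}|B_{i'}|^{1/q}$. For the third we sum \eqref{onescale} over $k$ with H\"older's inequality, noting that each maximal cube occurs for at most $m_j+1$ values of $k$. Choose $\ep'$ so small, in terms of $\ep$ and $C_1$, that $\delta^{-\ep'}\leq\eta^{-1}$. Since also $m_j\lesssim\eta^{-1}$, the set where $\alpha\sup_k\cM_k(\one_{A^k_*},\one_{\widetilde B^k})\gtrsim\Lambda$ has measure
$$\lesssim\eta^{-2}(\alpha/\Lambda)^r|A_i|^\beta|B_{i'}|^{1-\beta}\leq\eta^{-2}\alpha^r\eta^{-i}\Lambda^{-r}|A|^\beta|B|^{1-\beta}.$$
As $r\geq1$, we have $\alpha^r\eta^{-i}\leq\eta^{-1}$. This proves \eqref{rwt}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{proof:two}
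By Theorem \ref{thm:nec} and Proposition \ref{prop}, it remains to prove \eqref{key} for $d=2$.

\subsection*{Endpoint $V=(\frac13,\frac13)$}
Put $H=(|A||B||X|)^{1/3}$ and $K=\delta^{-\ep}$, with $0<\ep<1$ and $\delta$ small in terms of $\ep$. We show that the left side of \eqref{key} is $\lesssim K^7H$. We may assume $|A|,|B|\geq\delta^2$. The left side is at most $|X|$, and $|X|\leq H$ if $|X|\leq\delta^2$. So we may also assume $H\geq\delta^2$.

For $x\in X$, $\omega\in\mathbb S^1$ and $\rho>0$ define
$$m_\rho(x,\omega)=\rho^{-\frac32}\big|\{x'\in X:\ |(x'-x)\cdot\omega^\perp|\leq\rho^{\frac12},\ |(x'-x)\cdot\omega+t(x')-t(x)|\leq\rho\}\big|.$$
This measures how many circles of the family are tangent, at resolution $\rho$, to the circle centred at $x$ at the point $x+t(x)\omega$. Put
$$\kappa_+=C_0H/|A|,\qquad\kappa_-=C_0H/|B|.$$
Since $|A|,|B|,|X|\lesssim1$, we can choose the constant $C_0$ so that $\kappa_+\kappa_-\geq|X|^2$.

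Let $\rho_j=K^{3j}\delta$. For each $(x,\omega)$ take the least $j\geq1$ such that
$$m_{\rho_j}(x,\omega)\leq\kappa_+\qquad\text{or}\qquad m_{\rho_j}(x,-\omega)\leq\kappa_-.$$
For $\rho\geq1$ we have $m_\rho\leq|X|\leq\max(\kappa_+,\kappa_-)$. So $j$ exists and $\rho_{j-1}<1$. This divides $X\times\mathbb S^1$ into $O(1/\ep)$ classes. By the symmetry $(A,\omega)\leftrightarrow(B,-\omega)$, it suffices to treat a class $W$ on which the first alternative holds. With $\rho=\rho_{j-1}\in[\delta,1)$, every $(x,\omega)\in W$ satisfies
\begin{align}
m_{K^3\rho}(x,\omega)&\leq\kappa_+,\label{poor}\\
m_\rho(x,-\omega)&>\kappa_-\quad\text{if }\rho\neq\delta.\label{rich}
\end{align}
We discard $\one_B$ and prove that
\begin{equation}\label{IW}
\iint_W\one_A(x+t(x)\omega)\,d\sigma(\omega)\,dx\lesssim K^7\kappa_+|A|+\log\tfrac1\delta\,\Big(\frac{|A||X|}{\kappa_-}\Big)^{\frac12}+\delta^2.
\end{equation}
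By the choice of $\kappa_\pm$, the right side is $\lesssim K^7H$, as required.

\smallskip\noindent\textbf{Step 1: a smooth majorant.}
Let $\ell=\rho^{1/2}$. Take a partition of unity on $\mathbb S^1$ by $O(1/\ell)$ nonnegative functions $\chi_\theta$, where $\chi_\theta$ is supported in the arc $|\omega-e_\theta|\leq\ell$, these arcs have bounded overlap, and $|\chi_\theta^{(n)}|\lesssim_n\ell^{-n}$. For $\omega$ in this arc and $|z|\lesssim1$,
\begin{equation}\label{geom}
|z\cdot\omega^\perp-z\cdot e_\theta^\perp|\lesssim\ell,\qquad|z\cdot\omega-z\cdot e_\theta|\lesssim\ell\,|z\cdot e_\theta^\perp|+\rho.
\end{equation}
Introduce the coordinates
$$\pi_\theta(x,t)=(\pi^0_\theta,\pi^+_\theta,\pi^-_\theta)=\Big(\frac{x\cdot e_\theta^\perp}\ell,\ \frac{x\cdot e_\theta+t}\rho,\ \frac{x\cdot e_\theta-t}\rho\Big).$$
Let $\mathcal K_\theta$ be the set of $k=(k_0,k_+,k_-)\in\Z^3$ such that $|\pi_\theta(x,t(x))-k|\leq1$ for some $(x,\omega)\in W$ with $\omega\in\supp\chi_\theta$. Put
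\begin{gather*}
w_\theta(x,t)=\sum_{k\in\mathcal K_\theta}\psi(\pi_\theta(x,t)-k),\\
Uh(x,t)=\sum_\theta w_\theta(x,t)\int_{\mathbb S^1}h(x+t\omega)\chi_\theta(\omega)\,d\sigma(\omega).
\end{gather*}
Then $0\leq w_\theta\lesssim1$.

Let $f=\one_A*\psi_\delta$. We have $f\gtrsim\one_A$, $\|f\|_1+\|f\|_2^2\lesssim|A|$ and $f=P_{\leq1/\delta}f$. The left side of \eqref{IW} is $\lesssim\int_XUf(x,t(x))\,dx$. Let $\lambda_0$ be the least dyadic number with $\lambda_0\geq K/\rho$, and write
$$f=P_{\leq\lambda_0}f+\sum_{\lambda_0<\lambda\leq1/\delta}P_\lambda f.$$
The sum is empty if $\rho=\delta$.

\smallskip\noindent\textbf{Step 2: low frequencies.}
Define a positive measure $\nu$ by $\int h\,d\nu=\int_XUh(x,t(x))\,dx$. We claim that every disc $D$ of radius $\rho$ satisfies
\begin{equation}\label{disc}
\nu(D)\lesssim K^5\kappa_+\rho^2+\delta^{10}.
\end{equation}
Fix $\theta$, and let $Y$ be the set of $x\in X$ for which the arc $x+t(x)\supp\chi_\theta$ meets $D$. The pair $(\pi^0_\theta,\pi^+_\theta)(x,t(x))$ varies by $O(1)$ as $x$ ranges over $Y$.

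If $\pi_\theta(x,t(x))$ is at distance more than $K$ from $\mathcal K_\theta$ for all $x\in Y$, then $w_\theta(x,t(x))\lesssim\delta^{20}$ on $Y$, and this $\theta$ is negligible. Otherwise there is $(x_0,\omega_0)\in W$, with $\omega_0\in\supp\chi_\theta$, whose pair $(\pi^0_\theta,\pi^+_\theta)$ is within $O(K)$ of that of every point of $Y$. By \eqref{geom}, $Y$ is then contained in the set that defines $m_{K^3\rho}(x_0,\omega_0)$. So \eqref{poor} gives $|Y|\leq\kappa_+(K^3\rho)^{3/2}$. Each circle gives mass $O(\rho)$ to $D$, and there are $O(\rho^{-1/2})$ indices $\theta$. This proves \eqref{disc}.

Since $1/\lambda_0\leq\rho$, it follows that
$$\int|P_{\leq\lambda_0}f|\,d\nu\lesssim\lambda_0^2\,\|f\|_1\sup_D\nu(D)\lesssim K^7\kappa_+|A|+\delta^2.$$

\smallskip\noindent\textbf{Step 3: the weight is small along rays.}
Now let $\rho\neq\delta$. We claim that for $a\in\R^2$, every unit vector $e$ with $|e-e_\theta|\leq\ell$, and every $N$,
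\begin{equation}\label{ray}
\int_\R(1+|t|)^Nw_\theta(a-te,t)\,dt\lesssim_N\frac1{\kappa_-}.
\end{equation}
Let $\mathcal P$ be the set of pairs $(k_0,k_-)$ that occur in $\mathcal K_\theta$. By \eqref{rich} and \eqref{geom}, for each such pair the set of $x'\in X$ with
$$(\pi^0_\theta,\pi^-_\theta)(x',t(x'))=(k_0,k_-)+O(1)$$
has measure at least $\kappa_-\rho^{3/2}$. For fixed $k_0$ these sets have bounded overlap and lie in a subset of $Q_0$ of measure $O(\ell)$. Hence
\begin{equation}\label{count}
\#\{k_-:(k_0,k_-)\in\mathcal P\}\lesssim(\kappa_-\rho)^{-1}\qquad\text{for every }k_0.
\end{equation}

The points of $\mathcal K_\theta$ correspond to bounded values of $t$. Summing in $k_+$ therefore gives, for every $M$,
$$w_\theta(x,t)\lesssim_M(1+|t|)^{-M}\sum_{(k_0,k_-)\in\mathcal P}(1+|\pi^0_\theta-k_0|)^{-2}(1+|\pi^-_\theta-k_-|)^{-2}.$$
Along the ray $x=a-te$ we have $\pi^0_\theta=\ell^{-1}a\cdot e^\perp_\theta+O(|t|)$, while $\pi_\theta^-$ is an affine function of $t$ with slope $-(1+e\cdot e_\theta)/\rho$. Thus the pair $(k_0,k_-)$ contributes $\lesssim\rho\,(1+|\ell^{-1}a\cdot e_\theta^\perp-k_0|)^{-2}$ to the integral in \eqref{ray}. The claim follows from \eqref{count}.

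\smallskip\noindent\textbf{Step 4: high frequencies.}
Fix $\lambda_0<\lambda\leq1/\delta$. For $|\xi|\approx\lambda$ and $1\leq t\leq2$, stationary phase \cite[Theorem 7.7.5]{Ho} gives
$$\int e^{2\pi it\xi\cdot\omega}\chi_\theta(\omega)\,d\sigma(\omega)=\sum_\pm\sum_{n<N}\frac{e^{\pm2\pi it|\xi|}}{(t|\xi|)^{n+1/2}}\,\chi^\pm_{\theta,n}\Big(\pm\frac\xi{|\xi|}\Big)+O((\lambda\rho)^{-N}).$$
Here $\chi^\pm_{\theta,n}$ is supported in $\supp\chi_\theta$ and is $O(\rho^{-n})$. Since $\lambda\rho\geq K$, we can take $N=N(\ep)$ so large that the remainder contributes $O(\delta^{10})$ to $UP_\lambda f$.

Divide each arc $\supp\chi_\theta$ into arcs $\tau$ of length $\approx\lambda^{-1/2}$, and pick $e_\tau\in\tau$. Up to the remainder, $|UP_\lambda f|$ is bounded for $1\leq t\leq2$ by $O(1)$ terms $|F|$ of the form
$$F(x,t)=\sum_{\theta,\tau}w_\theta(x,t)\,u_{\theta,\tau}(x,t),\qquad u_{\theta,\tau}(\cdot,t)=e^{\pm2\pi it|D|}h_{\theta,\tau}.$$
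The function $\widehat{h_{\theta,\tau}}$ is supported where $|\xi|\approx\lambda$ and $\pm\xi/|\xi|\in\tau$, and
$$\sum_{\theta,\tau}\|h_{\theta,\tau}\|_2^2\lesssim\lambda^{-1}|A|.$$
We regard $F$ as a function of all $t\in\R$.

The spatial frequencies of $w_\theta$ satisfy $|\xi|\lesssim1/\rho\leq\lambda/K$ and $|\xi\cdot e_\tau^\perp|\lesssim1/\ell\leq\lambda^{1/2}$. Hence the spatial frequencies of $w_\theta u_{\theta,\tau}$ lie in a sector of angle $O(\lambda^{-1/2})$ about $\pm e_\tau$, and these sectors have bounded overlap. The frequencies of $F$ in $t$ are $O(\lambda)$. Bernstein's inequality in $t$ and Plancherel's theorem in $x$ now give
\begin{equation}\label{orth}
\int\sup_t|F|^2\,dx\lesssim\lambda\iint|F|^2\,dx\,dt\lesssim\lambda\sum_{\theta,\tau}\iint w_\theta\,|u_{\theta,\tau}|^2\,dx\,dt.
\end{equation}

The support of $\widehat{h_{\theta,\tau}}$ lies in a $C\lambda\times C\lambda^{1/2}$ rectangle, on which $\pm|\xi|-e_\tau\cdot\xi$ has bounded derivatives after rescaling to the unit square. Integration by parts and the Cauchy--Schwarz inequality give the standard bound
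$$|u_{\theta,\tau}(x,t)|^2\lesssim(1+|t|)^{C}\int|h_{\theta,\tau}(x+te_\tau-y)|^2\,\Psi_\tau(y)\,dy,$$
where $\Psi_\tau\geq0$ does not depend on $t$ and $\|\Psi_\tau\|_1\lesssim1$. By Fubini's theorem and \eqref{ray}, each integral on the right of \eqref{orth} is $\lesssim\kappa_-^{-1}\|h_{\theta,\tau}\|_2^2$. Thus $\int\sup_t|F|^2\,dx\lesssim|A|/\kappa_-$, and so
$$\int_X|UP_\lambda f(x,t(x))|\,dx\lesssim\Big(\frac{|A||X|}{\kappa_-}\Big)^{\frac12}+\delta^{10}.$$
Summing over $\lambda$ and adding Step 2 proves \eqref{IW}, and with it Theorem \ref{thm:two}. \qed

\section{Proof of Theorem \ref{thm:all}}\label{proof:all}
By Proposition \ref{prop} it suffices to prove \eqref{key} for $d\geq3$ and small $\delta$. Fix a smooth function $\phi\geq0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $x\in X$ put
$$G(f,g)(x)=\frac1\delta\int_{\R^d}f(x+y)g(x-y)\,\phi\Big(\frac{|y|^2-t(x)^2}\delta\Big)dy,$$
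and let $T(f,g)=\int_XG(f,g)\,dx$. Let $A',B'$ be the $\delta$-neighbourhoods of $A,B$, so that $|A'|\lesssim|A|$ and $|B'|\lesssim|B|$. The left side of \eqref{key} is $\lesssim T(\one_{A'},\one_{B'})$. We therefore need to show that, for $f,g$ supported in $7Q_0$,
\begin{equation}\label{goal}
|T(f,g)|\lesssim\delta^{-\ep}\|f\|_{\frac{d-1}{d-2}}\|g\|_{d-1}.
\end{equation}
Let $\Sigma_x$ be the sphere with centre $x$ and radius $t(x)$. For a cube $Q$ let
$$X_Q=\{x\in X:\dist(Q,\Sigma_x)\leq2\delta\}.$$

\subsection*{The point $(\frac12,\frac12)$}
We claim that if $f$ is supported in a dyadic cube $Q$ of side $\rho\in[\delta,1]$, then
\begin{equation}\label{cube}
|T(f,g)|\lesssim\delta^{-\ep}\rho^{\frac{d-3}2}|X_Q|^{\frac12}\|f\|_2\|g\|_2.
\end{equation}
Put $f_s(a)=e^{\pi is|a|^2}f(a)$, and define $g_s$ likewise. By Fourier inversion for $\phi$ and the parallelogram law,
$$G(f,g)(x)=\int_\R\widehat\phi(\delta s)\,e^{-2\pi is(|x|^2+t(x)^2)}\,(f_s*g_s)(2x)\,ds.$$
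The radius $t(x)$ appears only in a factor of modulus one. Minkowski's inequality, Plancherel's theorem and H\"older's inequality give
$$\|G(f,g)\|_{L^2(X)}\lesssim\int|\widehat\phi(\delta s)|\,\|\mathcal Ef(\cdot,s)\,\mathcal Eg(\cdot,s)\|_2\,ds\lesssim\delta^{\frac1u-1}\|\mathcal Ef\,\mathcal Eg\|_{L^u_sL^2_\xi}.$$
Choose $u\in(1,2]$ with $1-\frac1u\leq\ep$. After subdividing $Q$ we may assume that $\rho$ is small enough for Lemma \ref{candy}.

Split $g=\sum g\one_{Q'}$ over the dyadic cubes of side $\rho$. The function $G(f,g\one_{Q'})$ vanishes unless the centres of $Q$ and $Q'$ are at distance between $1$ and $5$. It is supported in $\frac12(Q+Q')$, and these sets have bounded overlap. Since $\frac{d+1}2-\frac2u\geq\frac{d-3}2$, Lemma \ref{candy} gives
$$\|G(f,g)\|_{L^2(X)}\lesssim\delta^{-\ep}\rho^{\frac{d-3}2}\|f\|_2\|g\|_2.$$
As $G(f,g)$ is supported in $X_Q$, this proves \eqref{cube}. Taking $\rho=1$ we obtain
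\begin{equation}\label{twotwo}
|T(f,g)|\lesssim\delta^{-\ep}\|f\|_2\|g\|_2,
\end{equation}
which is \eqref{goal} for $d=3$.

\subsection*{Endpoint $V=(\frac{d-2}{d-1},\frac1{d-1})$ for $d\geq4$}
Define the multiplicity
$$\mu(a)=\max_{\rho\in[\delta,1]\ \text{dyadic}}\ \rho^{-1}\big|\{x\in X:\dist(a,\Sigma_x)\leq(d+2)\rho\}\big|\leq\delta^{-1}.$$
The change of variables $a=x+y$ shows that
\begin{equation}\label{oneinf}
|T(f,g)|\lesssim\|g\|_\infty\int|f(a)|\,\mu(a)\,da.
\end{equation}
Also $|X_Q|\leq\rho\,\mu(a)$ whenever $a$ lies in a dyadic cube $Q$ of side $\rho\in[\delta,1]$.

We now locate the points of large multiplicity. Let $\nu=\int_X\sigma_x\,dx$, where $\sigma_x$ is the normalised measure on $\Sigma_x$. For dyadic $1\leq\lambda\leq1/\delta$ put
$$N_\lambda=|P_\lambda\nu|*\Psi_\lambda,\qquad\Psi_\lambda(z)=\lambda^d(1+\lambda|z|)^{-d-1}.$$
The function $N_\lambda$ has comparable values at points within distance $O(1/\lambda)$ of each other. Moreover
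\begin{equation}\label{N}
\|N_\lambda\|_\infty\lesssim\lambda,\qquad\|N_\lambda\|_2\lesssim\lambda^{-\frac{d-2}2}.
\end{equation}
The first bound holds because $\nu$ gives mass $O(s^{d-1})$ to every ball of radius $s$. The second follows by duality from Lemma \ref{linear}, since $|\int h\,P_\lambda\nu|\leq\int_X\cS_0P_\lambda h$.

If the maximum defining $\mu(a)$ is attained at $\rho_1$, then
$$\mu(a)\lesssim\nu*\psi_{\rho_1}(a)=\sum_{\lambda\leq1/\rho_1}P_\lambda\nu*(P_{\leq2\lambda}\psi_{\rho_1})(a)\lesssim\sum_{\lambda\leq1/\delta}N_\lambda(a).$$
Here we used $|P_{\leq2\lambda}\psi_{\rho_1}|\lesssim\Psi_\lambda$ for $\lambda\rho_1\leq1$. With $J=\log(1/\delta)$, it follows that $N_\lambda(a)\gtrsim\mu(a)/J$ for some $\lambda$.

Consequently $7Q_0$ splits into the set $\{\mu\leq1\}$ and $O(J^2)$ sets $Z$. Each $Z$ comes with dyadic numbers $m\geq1$ and $\rho\in[\delta,1]$ such that
$$m<\mu\leq2m\qquad\text{and}\qquad N_{1/\rho}\gtrsim m/J\qquad\text{on }Z.$$
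If $f$ is supported in $\{\mu\leq1\}$, then \eqref{goal} follows by interpolating \eqref{twotwo} and \eqref{oneinf}.

Let $f$ be supported in a nonempty set $Z$. By \eqref{N} we have $\rho\lesssim J/m$, and the number $n$ of dyadic cubes of side $\rho$ that meet $Z$ satisfies $n\rho^d(m/J)^2\lesssim\rho^{d-2}$. Each of these cubes has $|X_Q|\leq2\rho m$. Summing \eqref{cube} over them with the Cauchy--Schwarz inequality gives
\begin{align*}
|T(f,g)|&\lesssim\delta^{-\ep}\rho^{\frac{d-3}2}(\rho m)^{\frac12}\,\frac J{\rho m}\,\|f\|_2\|g\|_2\\
&=\delta^{-\ep}J\,\rho^{\frac{d-4}2}m^{-\frac12}\|f\|_2\|g\|_2\lesssim\delta^{-2\ep}m^{-\frac{d-3}2}\|f\|_2\|g\|_2.
\end{align*}
The last step uses $d\geq4$. On the other hand, \eqref{oneinf} gives $|T(f,g)|\lesssim m\|f\|_1\|g\|_\infty$.

Apply the Riesz--Thorin theorem to these two bounds, with weights $\frac2{d-1}$ and $\frac{d-3}{d-1}$ respectively. The powers of $m$ cancel, and we obtain
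$$|T(f,g)|\lesssim\delta^{-2\ep}\|f\|_{\frac{d-1}{d-2}}\|g\|_{d-1}.$$
Summing over the $O(J^2)$ sets $Z$ and renaming $\ep$ proves \eqref{goal}, and with it Theorem \ref{thm:all}. \qed

\end{document}
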